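\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\pf}{\noindent\textit{Proof.}\ }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Proof of the absence of spin glass order on self-dual hierarchical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Ising spin glass has no spin glass order at any finite temperature on any self-dual hierarchical lattice.
The distribution of couplings need only be symmetric, so that the $\pm J$, Gaussian, diluted and heavy-tailed models are all included.
The renormalized coupling stays of order one, the mean square overlap decays as a power of the volume, and the Gibbs state is unique.
Self-duality enters only through the electrical conductance of the unit cell, and the theorem holds for every planar cell of conductance at most one.
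For cells built from series, parallel and Wheatstone-bridge connections we prove in addition that the renormalization flow converges to the paramagnetic fixed point.
This establishes, without replicas, the conclusion of Ohzeki and Nishimori for hierarchical lattices.
The square lattice itself remains open.
\end{abstract}
\maketitle

\section{Introduction}
Whether the Edwards--Anderson model \cite{EA} can order in two dimensions is an old question.
Numerical work indicates that it does so only at zero temperature \cite{HY}.
Analytical progress has been slow, because frustration destroys the correlation inequalities on which the theory of ferromagnets rests.

Ohzeki and Nishimori \cite{ON} traced the absence of a transition to self-duality.
They concluded that $T_{\rm SG}=0$ for symmetric randomness on a family of lattices which includes the square lattice and the self-dual hierarchical lattices of \cite{ONB}.
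Their argument has two unproved hypotheses.
The replica number must be continued to $-1$, and a duality equation for a finite cluster must become exact as the cluster grows.

Renormalization is exact on hierarchical lattices \cite{BO,GK}, but it acts on a whole distribution, and rigorous results are few even there.
They mainly concern Migdal--Kadanoff lattices, whose cells consist of parallel chains.
Collet and Eckmann \cite{CE} proved spin glass order when the number of chains is very large.
For chains of length two, Pei \cite{Pei} recently lowered this number to four, and to three for Gaussian couplings with computer assistance.
In the other direction, Okuyama and Ohzeki \cite{OO} proved the absence of order for $\pm J$ couplings and an even number of chains, under a further sufficient condition.
They left open odd numbers of chains and continuous distributions.
A self-dual cell cannot be reduced by series and parallel rules, and we know only of numerical results for such cells \cite{ONB,SAN}.

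In the present paper we prove the absence of order on all self-dual hierarchical lattices, at all finite temperatures and for all symmetric distributions.
What matters is that a self-dual cell has unit conductance.
We write the renormalized coupling as a sum of local terms along an electric current on the dual cell, and use gauge symmetry to bound its variance by the conductance.
The proof therefore applies to every planar cell of conductance at most one, and it also settles the two cases left open in \cite{OO} on two-dimensional Migdal--Kadanoff lattices.

Section 2 defines the model and its dual description.
The theorems are stated and proved in section 3.
Section 4 discusses their range of validity.

\section{Hierarchical lattices, duality and gauge symmetry}
\subsection{The model}
A \emph{cell} is a finite graph $G$, possibly with multiple bonds, with two terminals $A,B$ such that adding a bond $AB$ gives a two-connected planar graph.
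Let $m$ be its number of bonds.
A \emph{cutset} is the set of bonds leaving a set of sites that contains $A$ but not $B$.
Except for the auxiliary cells in lemma \ref{psd}, we assume that $A$ and $B$ are not adjacent and that every cutset has at least two bonds.

The lattice $G_0$ is a single bond, and $G_{n+1}$ is obtained by replacing each bond of $G$ by a copy of $G_n$.
We write $|G_n|$ for its number of sites.
The infinite lattice is the union of copies $c_0\subset c_1\subset\cdots$ of $G_0,G_1,\ldots$, where the position of $c_j$ in $c_{j+1}$ is chosen uniformly and independently for each $j$.

The Hamiltonian is $-\sum_{\langle xy\rangle}J_{xy}\sigma_x\sigma_y$ with $\sigma_x=\pm1$.
The couplings are independent copies of a real random variable $J$, and $J$ and $-J$ have the same distribution.
Nothing else is assumed about $J$.
We denote thermal averages by $\langle\cdot\rangle$ and the average over randomness by $\E$.
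The overlap of two replicas is $q=|G_n|^{-1}\sum_x\sigma_x\sigma'_x$.

Summing over the inner spins of a cell with reduced couplings $K_e=\beta J_e$ gives the coupling
\begin{equation}
\Phi(\{K_e\})=\frac12\log\frac{Z_{++}}{Z_{+-}}
\end{equation}
between the terminals.
Thus $K_0=\beta J$, and the renormalized coupling $K_{n+1}$ of $G_{n+1}$ is $\Phi$ of $m$ independent copies of $K_n$.
The zero-temperature map $\Phi_0$ is defined by keeping only the largest term in each partition function.
We use three elementary facts, which also apply to $G_j$ with $m^j$ in place of $m$.
\begin{enumerate}
\item[(a)] $\Phi$ and $\Phi_0$ are $1$-Lipschitz in each coupling, and $|\partial\Phi/\partial K_e|<1$.
\item[(b)] $|\Phi-\Phi_0|\le m$.
\item[(c)] Reversing the couplings on a cutset reverses $\Phi$ and $\Phi_0$.
\end{enumerate}
Fact (c) is the gauge symmetry.
It shows that $K_n$ is symmetric and, with (a), that $|\Phi|\le\sum_{e\in\Pi}|K_e|$ for every cutset $\Pi$.

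\subsection{Duality and conductance}
Take the planar dual of $G$ with the added bond $AB$, and call it $D^+$.
The bond dual to $AB$ is denoted by $*$ and is oriented from one end $\ell$ to the other end $r$.
The dual cell is $D=D^+-*$ with terminals $\ell,r$.
We identify each bond of $G$ with its dual.

Let $V$ be the electric potential on $G$ with unit resistors, $V(A)=0$ and $V(B)=1$.
Let $\theta_e\ge0$ be the potential drop across $e$.
The conductance is $\C(G)=\sum_e\theta_e^2$.
Potential differences sum to zero around each face, so the bonds of $D$ can be oriented to make $\theta$ a unit flow from $\ell$ to $r$.
It is classical that $\C(G)\C(D)=1$ \cite{LP}.
In particular, a self-dual cell has $\C(G)=1$.

For $u$ uniform in $(0,1)$, the cutset leaving $\{V\le u\}$ contains $e$ with probability $\theta_e$.
Hence at least two of the $\theta_e$ are positive, and
\begin{equation}
\C(G)\le1\quad\mbox{implies}\quad\sum_e\theta_e^3<1. \label{cube}
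\end{equation}

We say that a cell is of \emph{bridge type} if it arises from a single bond by repeatedly replacing a bond by two bonds in series, two bonds in parallel, or a Wheatstone bridge.
All Migdal--Kadanoff cells are of this type.
So are the self-dual cells of \cite{ONB}, which reduce to the Wheatstone bridge under bond moving and decimation.

\subsection{Cavity fields on the dual cell}
As usual for planar spin glasses \cite{Bieche}, we describe spin configurations by their domain walls.
Give the bond $*$ a non-random coupling $K_*=S$.
For a set $\eta$ of bonds of $D^+$, put $K(\eta)=\sum_{e\in\eta}K_e$, and let $\partial\eta$ be its set of sites of odd degree.
Define
\begin{equation}
g(v)=-\frac12\log\sum_{\partial\eta=\{\ell\}\triangle\{v\}}\mathrm{e}^{-2K(\eta)} .
\end{equation}
At zero temperature, $g(v)$ is the minimum of $K(\eta)$ over the same sets.
For a bond $e$ oriented from $u$ to $v$, the \emph{cavity field} $S_e$ is the value of $g(v)-g(u)$ in the graph $D^+-e$.
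It does not depend on $K_e$, and $S_*$ is the renormalized coupling $\Phi$, or $\Phi_0$.
Restoring the bond gives $g(v)-g(u)=\psi(K_e,S_e)$, where
\begin{equation}
\psi(K,S)=\mathrm{artanh}(\tanh K\tanh S)\quad\mbox{or}\quad\mathrm{sgn}(KS)\min(|K|,|S|)
\end{equation}
at finite and zero temperature, respectively.
Since $\theta$ is a unit flow,
\begin{equation}
\psi(S_*,S)=\sum_{e\in D}\theta_e\,\psi(K_e,S_e). \label{flow}
\end{equation}

For distinct bonds of $D^+$ put $R_{ef}=\partial S_e/\partial K_f$.
Then $R_{ef}=P_v(f\in\eta)-P_u(f\in\eta)$, where $P_w$ is the distribution of $\eta$ in the sum defining $g(w)$ on $D^+-e$.
The \emph{response matrix} is
\begin{equation}
\Gamma_{ef}=-R_{ef}R_{fe}\quad(e\ne f),\qquad\Gamma_{ee}=1.
\end{equation}

\section{Absence of a spin glass phase for symmetric randomness}
We now state the results.

\begin{theorem}\label{main}
Suppose that $\C(G)\le1$, as is the case for every self-dual cell.
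For every symmetric distribution of couplings and every $T>0$, the following hold.
\begin{enumerate}
\item[(i)] $\limsup_n\Prob(|K_n|>x)\le C_0/x^2$ for all $x>0$, where $C_0$ depends only on $G$.
\item[(ii)] There are $C,\alpha>0$ such that $\E\langle q^2\rangle\le C|G_n|^{-\alpha}$ for all $n$, with free or fixed terminal spins.
\item[(iii)] The infinite lattice almost surely has a unique Gibbs state.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{para}
If moreover $G$ is of bridge type, there are $C,c>0$ such that $\E|\tanh K_n|\le C\exp(-c\,2^n)$ for all $n$.
\end{theorem}

Sections 3.1 and 3.2 construct a functional of the coupling distribution which decreases under $\Phi_0$.
It is finite only for distributions with a density, and the thermal correction (b) could destroy this property.
Section 3.3 therefore controls the distribution at a fixed resolution, under the true map $\Phi$.
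The two estimates are combined in sections 3.4 and 3.5, and section 3.6 passes to the spins.

\subsection{Positivity of the response matrix}
\begin{lemma}\label{psd}
(i) At zero temperature, for every cell and Lebesgue almost all couplings, the bonds of $D^+$ split into classes.
There are signs $o_e$ such that $\Gamma_{ef}=o_eo_f$ within a class, and $\Gamma_{ef}=0$ between classes.

(ii) At finite temperature, $\Gamma$ is positive semidefinite for every cell of bridge type.
\end{lemma}

The cycles in the proof play the role of Edmonds' blossoms \cite{Edmonds}.

\pf
A \emph{ring} is a pair $\omega=(\gamma,O)$, where $\gamma$ is a cycle of $D^+$, $O$ is a set of bonds outside $\gamma$, and all sites of $\mathcal{T}=\{\ell\}\triangle\partial O$ lie on $\gamma$.
Its cost is $K(\omega)=K(\gamma)+2K(O)$.
Choose a direction on $\gamma$, and let $o_e=\pm1$ record whether $e\in\gamma$ is oriented in this direction.
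Let $t(e,f)$ be $1$ or $-1$ according as an even or odd number of sites of $\mathcal{T}$ is passed on the way from $e$ to $f$.
Since $|\mathcal{T}|$ is odd,
\begin{equation}
t(f,e)=-t(e,f). \label{anti}
\end{equation}

Fix a bond $e$ from $u$ to $v$.
Consider pairs $\eta_u,\eta_v$ in $D^+-e$, with $\partial\eta_w=\{\ell\}\triangle\{w\}$, whose symmetric difference is a simple path.
They correspond one to one to the rings with $e\in\gamma$, through $\gamma-e=\eta_u\triangle\eta_v$ and $O=\eta_u\cap\eta_v$.
Indeed, a subset of a path is determined by its sites of odd degree.
Counting parities along the path gives, for $f\in\gamma-e$,
\begin{equation}
\ind(f\in\eta_v)-\ind(f\in\eta_u)=o_e\,t(e,f). \label{sign}
\end{equation}
Also, $K(\eta_u)+K(\eta_v)+K_e=K(\omega)$.

(i) For almost all couplings, distinct sets of bonds have distinct costs, and so do distinct rings.
The minimizers $\eta_u,\eta_v$ then differ by a simple path, since exchanging a cycle between them would preserve the sum of their costs.
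Thus they come from the cheapest ring $\omega_e$ whose cycle contains $e$.
If $R_{ef}R_{fe}\ne0$, the cycles of $\omega_e$ and $\omega_f$ both contain $e$ and $f$, so $\omega_e=\omega_f$ by minimality.
Conversely, if $\omega_e=\omega_f$, then (\ref{anti}) and (\ref{sign}) give $\Gamma_{ef}=o_eo_f$.
The classes are the sets of bonds with a common cheapest ring.

(ii) For the three elementary cells, $D^+$ is a triple bond, a triangle, or the complete graph on four sites.
In these graphs every non-empty subgraph with even degrees is a single cycle, so every pair $\eta_u,\eta_v$ comes from a ring.
Put $\nu=\mathrm{e}^{-2K(\omega)}$, and let $W_e$ be the sum of $\nu$ over rings through $e$.
By (\ref{anti}) and (\ref{sign}), $W_eW_f\Gamma_{ef}=\sum_{\omega,\omega'}\nu\nu'M_{ef}$.
Here the matrix $M$ is supported on $\gamma\cap\gamma'$, has unit diagonal there, and has off-diagonal entries
\begin{equation}
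M_{ef}=\frac12(o_eo'_f+o'_eo_f)\,t(e,f)\,t'(e,f).
\end{equation}
If $\gamma=\gamma'$, give both the same direction.
Since $|\mathcal{T}\triangle\mathcal{T}'|$ is even, $t(e,f)t'(e,f)=\chi_e\chi_f$ for some signs $\chi$, and $M$ is the square of a vector.
If $\gamma\ne\gamma'$, the two cycles share at most two bonds, and $|M_{ef}|\le1$.
In both cases $M$ is positive semidefinite.

Now replace a bond $e$ of a cell $G'$ by a cell $G''$.
The outside sees $G''$ as one bond with the renormalized coupling.
The inside sees the outside as its bond $*$, with coupling $S_e$.
The new matrix therefore agrees with $\Gamma'$ outside and with $\Gamma''$ inside.
For $f$ inside and $f'$ outside, the chain rule gives $\Gamma_{ff'}=-\Gamma''_{f*}\Gamma'_{ef'}$.
Represent $\Gamma'$ and $\Gamma''$ as Gram matrices of unit vectors, identify the vector of $*$ with minus that of $e$, and keep the remaining directions orthogonal.
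This represents $\Gamma$ as a Gram matrix, and (ii) follows by induction.
\qed

\subsection{A functional that decreases under renormalization}
In sections 3.2--3.5 we assume $\C(G)\le1$ and replace $G$ by $G_2$, so that the terminals are at distance at least four.
This preserves our hypotheses, and odd levels are covered by starting from the distribution of $K_1$.
Constants in these sections depend only on $G$.

Let $Y$ be a bounded random variable with an even density $\rho$.
At either zero or finite temperature, define
\begin{eqnarray}
Q_S(y)=\int_{|y|}^\infty\partial_S\psi(z,S)\rho(z)\,\mathrm{d}z,\\
\Lambda(Y)=\sup_S\left\{\E\,\psi(Y,S)^2+\int\frac{Q_S(y)^2}{\rho(y)}\,\mathrm{d}y\right\}, \label{Lam}
\end{eqnarray}
with $0/0=0$.
For $z>0$, $\partial_S\psi$ equals $\ind(z>|S|)$ at zero temperature and $\frac12[\tanh(S+z)-\tanh(S-z)]$ at finite temperature.
Hence $0\le Q_S(y)\le Q(y):=\Prob(Y>|y|)$.
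Put $H(Y)=\int Q^2/\rho$.
The Schwarz inequality applied to $\E Y^2=2\int|y|Q(y)\,\mathrm{d}y$ gives $\E Y^2\le4H$.
Since $|\psi(Y,S)|\le|Y|$, with equality as $S\to\infty$,
\begin{equation}
\E Y^2\le\Lambda(Y)\le5H(Y). \label{hardy}
\end{equation}

\begin{lemma}\label{decrease}
Suppose $\Lambda=\Lambda(Y)<\infty$.
Let $X$ be the renormalized coupling of $G$ with independent copies of $Y$ on its bonds, and let $\delta=1/(4m^2)$.
There is $c>0$ such that

(i) at zero temperature, $\Lambda(X)\le\Lambda-c\,(\E|Y|)^{2m}\Lambda^{1-m}$;

(ii) at finite temperature, for $G$ of bridge type, $\Lambda(X)\le\Lambda-c\,\Prob(|Y|>\delta)^{2m}\Lambda^{1-m}$.
\end{lemma}

The double integration by parts below is an analogue of the isometry for Skorohod integrals \cite{Nualart}.
Electrical bounds for random optimization problems were used earlier in \cite{LPP}.

\pf
The variable $X$ is bounded and symmetric.
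It has a density, because the gradients of $\Phi$ and $\Phi_0$ are non-zero almost everywhere.
For an odd function $u$, bounded on the support of $Y$, and a Lipschitz function $h$,
\begin{equation}
\E[u(Y)h(Y)]=\int h'(y)\int_{|y|}^\infty u(z)\rho(z)\,\mathrm{d}z\,\mathrm{d}y. \label{ibp}
\end{equation}
Write $\psi_e=\psi(Y_e,S_e)$, $a_e=Q_{S_e}(Y_e)/\rho(Y_e)$ and $x_e=\theta_ea_e\ge0$.
For $e\ne f$, apply (\ref{ibp}) first in $Y_e$ with $u=\psi(\cdot,S_e)$, and then in $Y_f$ with $u=\partial_S\psi(\cdot,S_f)$.
As $S_f$ and $R_{fe}$ do not depend on $Y_f$, the result is
\begin{equation}
\E[\psi_e\psi_f]=\E[a_ea_fR_{ef}R_{fe}].
\end{equation}
Squaring (\ref{flow}), we obtain
\begin{equation}
\E\,\psi(X,S)^2=\sum_e\theta_e^2\,\E[\psi_e^2+a_e^2]-\E\sum_{e,f\in D}x_e\Gamma_{ef}x_f. \label{var}
\end{equation}
Since $S_e$ is independent of $Y_e$, the first sum is at most $\C(G)\Lambda\le\Lambda$.

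Next differentiate (\ref{flow}) in $S$, multiply by $h(X)$ and average.
Use (\ref{ibp}) in $X$ on the left and in $Y_e$ on the right, where $\partial X/\partial Y_e=R_{*e}$.
With $Q^X_S$ and $\rho^X$ referring to $X$, we find for almost every $S$
\begin{equation}
\int h'(z)Q^X_S(z)\,\mathrm{d}z=\E[h'(X)\,b],\qquad b=-\sum_ex_e\Gamma_{e*}.
\end{equation}
So $Q_S^X/\rho^X$ is the conditional expectation of $b$ given $X$, and $\int(Q^X_S)^2/\rho^X\le\E b^2$.
Adding this to (\ref{var}) bounds the brace in (\ref{Lam}), for $X$, by $\Lambda-\E\,\Xi$, where
\begin{equation}
\Xi=\sum_{e,f\in D}x_e(\Gamma_{ef}-\Gamma_{e*}\Gamma_{f*})x_f .
\end{equation}
This is a Schur complement of $\Gamma$, so $\Xi\ge0$ by lemma \ref{psd}.
The brace is lower semicontinuous in $S$ by Fatou's lemma.
It therefore suffices to bound $\E\,\Xi$ from below, uniformly for almost all $S$.

Call two bonds \emph{partners} if they form a cut of $D$.
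Since the terminals of $G$ are at distance at least four, $D$ has no bridge, and a cut of two bonds does not separate $\ell$ from $r$.
For partners $e,f$ with $\theta_e>0$, the flow crosses the cut in opposite directions.
In the cavity problem of either bond, membership of the other in $\eta$ is forced by parity, which gives $\Gamma_{ef}=1$.
If $f\ne e$ is not a partner of $e$, including the case $f=*$, then $e$ lies on a cycle of $D-f$.
Fix a bond $e$ with $\theta_e>0$.

(i) Put $t=\E|Y|/(2m)$ and $p=\Prob(|Y|\le t)$.
Consider the event that $|Y_e|>mt$ and $|Y_f|\le t$ for all other bonds of $D$.
If $f$ is not a partner of $e$, reversal along the cycle just mentioned shows that both minimizers in the cavity problem of $f$ contain $e$ precisely when $Y_e<0$.
Hence $R_{fe}=0$, and the class of $e$ consists of $e$ and partners of $e$.
By lemma \ref{psd}(i), $\Xi$ is the sum of $(\sum o_fx_f)^2$ over the classes not containing $*$, so $\Xi\ge x_e^2$.
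Moreover $|S_e|\le mt$, so $a_e=Q(Y_e)/\rho(Y_e)$.
By the Schwarz inequality,
\begin{equation}
\E\,\Xi\ge\theta_e^2p^{m-1}\left(\int_{|y|>mt}Q(y)\,\mathrm{d}y\right)^2\ge\frac14\theta_e^2p^{m-1}(\E|Y|)^2 .
\end{equation}
On $[-t,t]$ we have $Q_0=Q\ge(1-p)/2$, so $t^2(1-p)^2\le p\Lambda$.
Together with $t^2\le\Lambda$ this gives $p\ge t^2/(4\Lambda)$, and (i) follows.

(ii) Put $p=\Prob(|Y|\le\delta)$, and consider the event that all couplings of $D$ are at most $\delta$ in modulus.
Reversal along a cycle of $D$ changes the weight of $\eta$ by a factor at most $\mathrm{e}^{2m\delta}$.
Thus $|\Gamma_{ff'}|\le m\delta$ for distinct bonds that are not partners, including $f'=*$.
Partners contribute non-negatively to $\sum x_f\Gamma_{ff'}x_{f'}$, and hence
\begin{equation}
\Xi\ge(1-m^2\delta-m^3\delta^2)\sum_fx_f^2\ge\frac12x_e^2 .
\end{equation}
On this event $|S_e|\le1$.
For $|y|\le\delta$ and $|S|\le1$ we have $Q_S(y)\ge c_1(1-p)$ with $c_1>0$, so $\int_{-\delta}^{\delta}Q_S^2/\rho\ge4\delta^2c_1^2(1-p)^2/p$.
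This yields both $\E\,\Xi\ge2\theta_e^2\delta^2c_1^2p^{m-1}(1-p)^2$ and $p\ge4\delta^2c_1^2(1-p)^2/\Lambda$, which prove (ii).
\qed

Let $X_j$ be the renormalized coupling of $G_j$ with independent copies of $Y$ on its bonds.
Then $\Lambda(X_j)$ decreases in $j$, and summing the decrements gives
\begin{equation}
\sum_{j\ge0}(\E|X_j|)^{2m}\le\frac{\Lambda(Y)^m}{c},\qquad
\sum_{j\ge0}\Prob(|X_j|>\delta)^{2m}\le\frac{\Lambda(Y)^m}{c} \label{sums}
\end{equation}
in cases (i) and (ii), respectively.

\subsection{Regularity of the renormalized distribution}
Fix a resolution $s>0$, and let $K$ be bounded and symmetric.
A \emph{weight} for $K$ is a random variable $w\ge0$, defined jointly with $K$, such that
\begin{equation}
\Prob(|K|\ge|z|)\le s^{-1}\,\E[w\,\ind(|K-z|\le s)]\quad\mbox{for all real }z. \label{weight}
\end{equation}
By conditioning we may take $w$ to be a function of $K$.
Define $L(K)=2s+\inf_w(\E w^3)^{1/3}$.

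\begin{lemma}\label{weights}
(i) Let $Y=K+U$, with $U$ independent and uniform on $[-s,s]$.
Then $\E K^2\le4L(K)^2$, and $\Lambda(Y)\le5L(K)^2$ at either temperature.

(ii) Every weight can be decreased to a weight with $\E w\le2\E|K|+8s$.
\end{lemma}

\pf
(i) The density of $Y$ is $\rho(z)=\Prob(|K-z|\le s)/(2s)$, and the right side of (\ref{weight}) is $2\rho(z)\E[w\,|\,Y=z]$.
Hence
\begin{equation}
Q(z)\le\frac12\Prob(|K|\ge|z|)+\Prob(|K-z|\le s)\le\rho(z)\left(\E[w\,|\,Y=z]+2s\right).
\end{equation}
Thus $H(Y)\le L(K)^2$.
Now use $\E K^2\le\E Y^2\le4H$ and (\ref{hardy}).

(ii) Consider the measure $s^{-1}\E[w;K\in\mathrm{d}y]$ and the intervals $I_i=[2is,2(i+1)s)$.
Put $\tau_i=\Prob(|K|\ge\mathrm{dist}(0,I_i)-s)$.
In $I_i$ keep only the leftmost mass $\tau_i$ and the rightmost mass $\tau_i$, splitting atoms if necessary.
If $I_i$ has total mass at most $2\tau_i$, keep all of it.
A window $[z-s,z+s]$ meets $I_i$ in an initial or a final segment.
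That segment retains either all its mass or at least $\tau_i\ge\Prob(|K|\ge|z|)$, so (\ref{weight}) is preserved.
The total mass kept is at most $2\sum_i\tau_i\le8+2\E|K|/s$.
\qed

To allow arbitrary tails we work on an event of high probability, as Pei \cite{Pei} does for an upper bound on densities.
Fix a level $n_0$ and a threshold $y$.
A renormalized bond of level $n_0$ is \emph{good} if $|K_{n_0}|\le y$.
A bond of level $n+1$ is good if its $m$ constituents contain a cutset of good bonds.
Let $\varepsilon_n$ be the probability that a bond of level $n$ is not good, and let $\bar K_n$ be $K_n$ conditioned to be good.
By (c), $\bar K_n$ is bounded and symmetric.

A bond that is not good contains a path from $A$ to $B$ of constituents that are not good, so $\varepsilon_{n+1}\le m^2\varepsilon_n^2$.
Using (\ref{cube}), we require
\begin{equation}
m^4\varepsilon_{n_0}\le\frac12\left(1-\sum_e\theta_e^3\right),\qquad L(\bar K_{n_0})<\infty. \label{start}
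\end{equation}
Then $\varepsilon_n$ decreases to zero.
Write $L_n=L(\bar K_n)$.

\begin{lemma}\label{slave}
There are $\kappa<1$ and $C_1$ such that, under (\ref{start}), for all $n\ge n_0$,
\begin{equation}
L_{n+1}\le\kappa L_n+C_1(\E|\bar K_n|+s). \label{rec}
\end{equation}
\end{lemma}

\pf
Take a weight $w$ for $\bar K_n$ as in lemma \ref{weights}(ii).
Condition on which of the $m$ constituents are good, and let $\Pi$ be a good cutset.
Reverse its couplings one at a time.
Each intermediate configuration has the same distribution, and $\Phi$ ends at $-\Phi$.
If $|\Phi|\ge|z|$, one of the steps crosses $z$.
Therefore $\Prob(|\Phi|\ge|z|)$ is at most the sum over $e\in\Pi$ of the probability that $z$ lies between the values of $\Phi$ at $K_e$ and $-K_e$.

Fix the other couplings, and let $z_e$ be a value of $K_e$ of least modulus at which $\Phi=z$.
If there is none, no crossing occurs.
Otherwise a crossing requires $|K_e|\ge|z_e|$, and by (a), $|K_e-z_e|\le s$ implies $|\Phi-z|\le s$.
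Applying (\ref{weight}) at $z_e$, we get
\begin{equation}
\Prob(|\Phi|\ge|z|)\le s^{-1}\,\E\left[\sum_{e\in\Pi}w_e\,\ind(|\Phi-z|\le s)\right],
\end{equation}
where the $w_e$ are independent copies of $w$.
If all constituents are good, we average this over the level cutsets of $V$.
We thus obtain a weight $w'$ for $\bar K_{n+1}$.
It equals $\sum_e\theta_ew_e$ when all constituents are good, and $\sum_{e\in\Pi}w_e$ otherwise.
The second case has conditional probability at most $m\varepsilon_n$, so
\begin{equation}
\E w'^3\le\left(\sum_e\theta_e^3+m^4\varepsilon_n\right)\E w^3+3m^2\,\E w^2\,\E w+m^3(\E w)^3 .
\end{equation}
The first coefficient is bounded away from one by (\ref{start}).
Furthermore, for every $\epsilon>0$,
\begin{equation}
\E w^2\,\E w\le(\E w^3)^{1/2}(\E w)^{3/2}\le\epsilon\,\E w^3+(\E w)^3/(4\epsilon).
\end{equation}
Taking $\epsilon$ small, extracting cube roots and using $\E w\le2\E|\bar K_n|+8s$ gives (\ref{rec}).
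\qed

\subsection{Bound on the renormalized coupling}
\begin{lemma}\label{bounded}
Under (\ref{start}), $\limsup_nL_n\le C_2(1+s)$.
\end{lemma}

\pf
By lemmas \ref{weights}(i) and \ref{slave}, $L_{n+1}\le C_3L_n$ for some $C_3\ge1$.
Let $X_j$ be the \emph{zero-temperature} iterates started from $Y=\bar K_n+U$.
Suppose that all $m^j$ constituents of level $n$ of a bond of level $n+j$ are good.
By (a) and (b), its coupling then differs from a copy of $X_j$ by at most $m^j(1+s)$.
Given that the bond is good, this supposition fails with probability at most $m^j\varepsilon_n$.
The Schwarz inequality and lemma \ref{weights}(i) give
\begin{equation}
\E|\bar K_{n+j}|\le\E|X_j|+m^j(1+s)+2(m^j\varepsilon_n)^{1/2}C_3^jL_n .
\end{equation}
By (\ref{sums}) and H\"older's inequality, $\sum_{j<k}\E|X_j|\le C_4k^{1-1/(2m)}L_n$.
Summing (\ref{rec}) over $k$ steps gives
\begin{equation}
(1-\kappa)\sum_{i=1}^kL_{n+i}\le L_n+C_1\sum_{j<k}(\E|\bar K_{n+j}|+s).
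\end{equation}
Divide by $k$ and insert the two preceding estimates.
We can fix $k$, depending only on $G$, and then take $n$ so large that the coefficient of $L_n$ is at most $1/2$:
\begin{equation}
\min_{1\le i\le k}L_{n+i}\le\frac12L_n+C_5(1+s).
\end{equation}
Hence $\limsup L_n\le2C_5(1+s)$ along a sequence of levels at most $k$ apart.
Between these levels $L_n$ grows by a factor at most $C_3^k$.
\qed

Take $n_0=0$, a large threshold $y$, and $s=2y$.
The constant $s$ is a weight for $\bar K_0$, so (\ref{start}) holds.
Since
\begin{equation}
\Prob(|K_n|>x)\le\varepsilon_n+4L_n^2/x^2, \label{tail}
\end{equation}
the sequence $K_n$ is tight.
To make the bound independent of the temperature and the distribution, we restart at a finer resolution.

\begin{lemma}\label{fine}
For every $s\in(0,1]$ there are $n_0$ and $y$ for which (\ref{start}) holds.
\end{lemma}

\pf
Let $\Omega_n$ be the support of $K_n$.
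Suppose that $y\in\Omega_n$ and that the gaps of $\Omega_n$ in $[-y,y]$ have length at most $d$.
Choose couplings from $\Omega_n\cap[-y,y]$, and put $z=|\Phi|$.
Move the couplings of a cutset to their negatives, one after another, through $\Omega_n\cap[-y,y]$ in steps of at most $d$.
Then $\Phi$ moves between $z$ and $-z$ through $\Omega_{n+1}$ in steps of at most $\lambda(y)d$.
Here $\lambda(y)<1$ is the maximum of the $|\partial\Phi/\partial K_e|$ on $[-y,y]^m$.
So the gaps of $\Omega_{n+1}$ in $[-z,z]$ have length at most $\lambda(y)d$.

If all $\Omega_n$ lie in $[-m-1,m+1]$, take $y_n=\max\Omega_n$ and couplings attaining $y_{n+1}$.
The gaps then shrink geometrically, and with threshold $y_n$ every bond is good.

Otherwise we use $\Phi(y,\ldots,y)\ge2y-m\ge y+1$ for $y\ge m+1$, which follows from (b).
Thus some support contains a point $\bar y\ge m+1$ as large as we like.
By tightness we may choose it so that $\sup_n\Prob(|K_n|>\bar y)$ meets the first condition of (\ref{start}).
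From that level on, let $y_n$ be the smallest point of $\Omega_n$ not below $\bar y$, and apply the first paragraph with all couplings equal to $y_n$.
By induction, $y_n\le3\bar y$, and the bound on the gaps in $[-y_n,y_n]$, initially $2\bar y$, shrinks by the factor $\lambda(3\bar y)$ at each step.

In both cases take $n_0$ so large that the gaps are much shorter than $s$, and put $y=y_{n_0}$.
Then $\Prob(|\bar K_{n_0}-z|\le s)$ is bounded below for $|z|\le y$, and a large constant is a weight.
\qed

Lemmas \ref{bounded} and \ref{fine} with $s=1$, together with (\ref{tail}), prove theorem \ref{main}(i).

\subsection{Flow to the paramagnetic fixed point}
Put $u_n=\E|\tanh K_n|$.
With free terminals, $\tanh\Phi=\langle\sigma_A\sigma_B\rangle$.
Given the other spins, $\sigma_A$ and $\sigma_B$ are independent, and the mean of each is bounded by the sum of $\tanh|K_e|$ over the bonds at that terminal.
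These two sets of bonds are disjoint, so $u_{n+1}\le m^2u_n^2$.
This inequality also holds for the original cell.
To prove theorem \ref{para} it therefore suffices to find one level with $u_n<m^{-2}=4\delta$.

For any $s\le1$, lemmas \ref{weights}, \ref{bounded} and \ref{fine} give $\Lambda(\bar K_n+U)\le5(2C_2+1)^2$ for large $n$.
Let $X_j$ now be the \emph{finite-temperature} iterates started from $\bar K_n+U$.
By the second bound in (\ref{sums}) there is $k$, independent of $s$, such that $\Prob(|X_j|>\delta)\le\delta$ for some $j<k$.
Choose $s=\delta m^{-k}$, and then $n$ so large that $m^k\varepsilon_n<\delta$.
By (a),
\begin{equation}
u_{n+j}\le\E|\tanh X_j|+m^js+m^j\varepsilon_n<4\delta .
\end{equation}
This proves theorem \ref{para}.

\subsection{Overlap and Gibbs state}
We return to the original cell and follow a chain of nested copies, in the manner of Collet and Eckmann \cite{CE}.
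A uniformly chosen bond $c_0$ of $G_n$ lies in copies $c_0\subset c_1\subset\cdots\subset c_n$, distributed as in the infinite lattice.
Call an even level $j$ \emph{interior} if $c_j$ contains neither terminal of $c_{j+2}$.
The terminals of $G_2$ are at distance at least four, so these events are independent and have probability at least $m^{-2}$.

Let $h$ be a function of the spins in $c_i$, with $i$ even.
For $j\ge i$, let $h_j$ be its thermal average given the terminal spins of $c_j$.
The oscillation $\mathrm{osc}\,h_j=\max h_j-\min h_j$ does not increase with $j$.
Regard $c_{j+2}$ as $G_2$ with renormalized couplings, and let $\Sigma_j$ be the sum of their moduli over the bonds at its terminals.
A change of the terminal spins multiplies the probability of each configuration of the other sites of $G_2$ by at least $\mathrm{e}^{-4\Sigma_j}$.
Hence, for interior $j$,
\begin{equation}
\mathrm{osc}\,h_{j+2}\le(1-\mathrm{e}^{-4\Sigma_j})\,\mathrm{osc}\,h_j .
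\end{equation}
The factors for different interior levels involve disjoint sets of bonds.
By tightness their means are bounded away from one.
Averaging also over the chain, we obtain
\begin{equation}
\E\,\mathrm{osc}\,h_j\le C\mathrm{e}^{-c(j-i)}\,\mathrm{osc}\,h . \label{mix}
\end{equation}

On the infinite lattice there are almost surely infinitely many interior levels, so every site has finite degree.
The product of the above factors tends to zero almost surely.
Every local observable thus loses its dependence on the boundary condition, which is theorem \ref{main}(iii).

Finally, $\E\langle q^2\rangle=|G_n|^{-2}\sum_{x,y}\E\langle\sigma_x\sigma_y\rangle^2$.
Since $|G_n|\ge m^{n-1}$, this is bounded by a constant times the corresponding average over random endpoints $x,y$ of two independent uniform bonds.
Take $h=\sigma_x$ and $j=\lfloor n/2\rfloor$.
Except with probability $m^{j-n}$, the second bond is outside the copy $c_j$ containing the first.
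In that case $|\langle\sigma_x\sigma_y\rangle|\le\max|h_j|=\frac12\mathrm{osc}\,h_j$, because $h_j$ is odd.
By (\ref{mix}), $\E\langle q^2\rangle$ decays exponentially in $n$, which is theorem \ref{main}(ii).

\section{Conclusion and discussions}
We have proved that no self-dual hierarchical lattice has a spin glass phase at finite temperature, whatever the symmetric distribution of couplings.
This includes the self-dual cells of arbitrary size cut from the square lattice.
On the lattices of \cite{ONB} we have proved that the flow reaches the paramagnetic fixed point from every finite temperature.
The conclusion of \cite{ON} for these lattices thus holds without its two hypotheses.

The conductance criterion extends beyond self-duality.
Since $\C(G)\C(D)=1$, at most one of two mutually dual hierarchical lattices can have spin glass order.
A Migdal--Kadanoff cell of $k$ chains of length $b$ has conductance $k/b$, so theorem \ref{para} covers every such lattice with $2\le k\le b$, that is, up to dimension two.
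The threshold one cannot be raised to $3/2$, by Pei's result for three chains of length two \cite{Pei}.
On the other hand, our condition is not necessary, since the $\pm J$ examples of \cite{OO} reach dimensions close to three.

For cells that are not of bridge type, we have excluded long-range order but not a fixed distribution of $K_n$ of order one.
Theorem \ref{para} would extend to them if lemma \ref{psd}(ii) did, and we do not know whether it does.
In theorem \ref{main} this gap was bypassed by the bound (b) on the thermal correction of a cell.
That device has no counterpart on the square, triangular or hexagonal lattice, where a block meets its surroundings along a growing boundary.
The claims of \cite{ON} for those lattices, and for the Potts, three-body and gauge models, are not settled here.

\end{document}
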